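\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{subsec}[theorem]{}
\newtheorem*{thma}{Theorem A}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\res}{\operatorname{res}}
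\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sdiv}{\bigstar_{\textup{div}}}

\title{The positive cone for cyclic groups via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorem of Basu and Dey which presents the positive cone of the equivariant cohomology of a point, for a cyclic group $C_n$, in terms of Euler classes and orientation classes. After localizing at a maximal ideal of the Burnside ring, a single induction covers constant coefficients and Burnside ring coefficients, for every $n$. For the Burnside ring, this also removes the hypothesis that $n$ is a prime power or square free. The homotopy groups of the geometric fixed points follow as a corollary.
\end{abstract}
\maketitle

\section{Introduction}

Ordinary cohomology for a finite group $G$ is represented by the Eilenberg-MacLane spectrum $H\uM$ of a Mackey functor $\uM$, and its value on a point is graded over $RO(G)$. The gradings $j-V$, with $V$ an actual representation, form the \emph{positive cone}. The groups in these gradings are the Bredon homology groups of the spheres $S^V$, which are the input for the slice spectral sequences of Hill, Hopkins and Ravenel \cite{HHR16,HHR17}.

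For a cyclic $p$-group the subgroups form a chain. One may then build $S^V$ one character at a time, in order of decreasing kernel, and each step alters the homology only in the top degrees. For a general cyclic group the kernels need not be comparable, and this procedure is not available. We show that it becomes available after localization.

\begin{mysubsection}{Generators and relations}
Let $G=C_n$. Throughout the paper, $\uM$ is a commutative Green functor such that
\begin{equation}\label{hyp}
\text{each ring } M(H):=\uM(G/H) \text{ is torsion free, and $G$ acts trivially on it.}
\end{equation}
The constant functor $\uZ$ and the Burnside ring functor $\uA$ are examples. Following \cite{BD}, we write $\sdiv$ for the gradings $j-V-\epsilon\sigma$, where $j\in\Z$, $V$ is a sum of characters $\lambda^d$ for proper divisors $d$ of $n$, and $\epsilon\in\{0,1\}$. The sign representation $\sigma$ occurs only if $n$ is even.

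For each proper divisor $d$ there is an Euler class $a_d$ in grading $-\lambda^d$, and for each $x\in M(C_d)$ an orientation class $xu_d$ in grading $2-\lambda^d$. Let $\RR^e$ be the commutative $M(G)$-algebra on the symbols $a_d$ and $xu_d$ with the following relations, in which $D=C_d\cap C_s$.
\begin{itemize}
\item[(a)] $\tr_{C_d}^G(x)\,a_d=0$ for $x\in M(C_d)$.
\item[(u)] The map $x\mapsto xu_d$ is $M(G)$-linear, and $\sum_i(x_iu_d)(y_iu_s)=0$ whenever $\sum_i\res^{C_d}_D(x_i)\res^{C_s}_D(y_i)=0$.
\item[(au)] $\big(\tr_D^{C_d}(y)u_d\big)a_s=\big(\tr_D^{C_s}(y)u_s\big)a_d$ for $y\in M(D)$.
\end{itemize}
Put $\RR=\RR^e$ if $n$ is odd, and
\[
\RR=\RR^e[a_\sigma]\big/\big(a_\sigma^2-a_{n/2},\ \tr_{C_{n/2}}^G(x)\,a_\sigma \mid x\in M(C_{n/2})\big)
\]
if $n$ is even. We prove (see Theorems \ref{even} and \ref{sign})
\begin{thma}
For every $n$ and every $\uM$ satisfying \eqref{hyp}, the ring $\pi^{C_n}_{\sdiv}(H\uM)$ is isomorphic to $\RR$.
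\end{thma}
This contains the main result of Basu and Dey on the positive cone. For $\uM=\uZ$ it is \cite[Theorem B]{BD}. For $\uM=\uA$, and $n$ a prime power or square free, it is \cite[Theorem C]{BD}. We do not know of an earlier presentation for $\uA$ at the other values of $n$. We also deduce their formula for the geometric fixed points \cite[Theorem A]{BD}. Their computations in other sectors of $RO(G)$ are not considered here.
\end{mysubsection}

\begin{mysubsection}{Earlier computations}
Basu and Dey use three separate arguments. For prime powers they induct on $V$, removing a character with the smallest kernel. For $\uZ$ and general $n$ they add an induction over subgroups, and compare the orders of the groups on the two sides. For $\uA$ and square free $n$ they pass from $\uZ$ to $\uA$ through a string of intermediate Mackey functors, relying on the computations of Basu and Ghosh \cite{BG20}.

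Sikora and Yan \cite{SY25} treat general coefficients for cyclic $p$-groups, including orientation classes and a gold relation for Green functors. For $\uZ$ and odd $n$, Dugger and Hazel \cite{DH26} obtain the presentation by working in the derived category of $\uZ$-modules. Zhang \cite{Zha26} computes the homotopy of $H\uZ$ in all gradings from Tate diagrams, using a reduction to Sylow subgroups which goes back to Angeltveit. That reduction rests on the identity $\tr^K_L\res^K_L=[K:L]$, which fails for $\uA$.
\end{mysubsection}

\begin{mysubsection}{The localization method}
The map from $\RR$ to the positive cone is linear over the Burnside ring $A(G)$, so it may be studied at one maximal ideal at a time. A local ring has no idempotents besides $0$ and $1$. This implies that any collection of subgroups of $G$ has a member which behaves locally like their intersection (Lemma \ref{key}). With that member in the role of the smallest kernel, the induction for prime powers works for all $n$. No induction over subgroups, count of orders, or change of coefficients is needed.

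The shape of the induction comes from the cell structures of \cite{HHR17} and the prime power case of \cite[\S 6]{BD}. The classes and relations are those of \cite{HHR16,HHR17,SY25,BD}. The use of prime ideals and idempotents of $A(G)$ to study Mackey functors is due to Dress \cite{Dre69,Dre73}. Our contribution is to combine these through Lemma \ref{key}. We assume only the formal properties of Mackey functors and Bredon homology \cite{May96}.
\end{mysubsection}

\begin{notation}
The following conventions are in force.
\begin{itemize}
\item $g$ is a generator of $G$, and $\lambda$ is the character with $\lambda(g)=e^{2\pi i/n}$. For $d\mid n$, the kernel of $\lambda^d$ is $C_d$. For even $n$ we identify $2\sigma$ with $\lambda^{n/2}$.
\item $|V|$ is the real dimension of $V$, and $\ker V$ is the subgroup acting trivially on $V$.
\item $h_j^K(V)=\pi^K_{j-V}(H\uM)=\widetilde H_j^K(S^V;\uM)$, and $h_j(V)=h_j^G(V)$. These groups vanish unless $0\le j\le |V|$.
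\item $\bigstar^e$ is the part of $\sdiv$ where $\epsilon=0$.
\item $[K/L]\in A(K)$ is the class of an orbit, and $[K:L]$ is its cardinality.
\end{itemize}
\end{notation}

\begin{mysubsection}{Organization}
In \S\ref{classes}, we construct the classes and verify the relations. In \S\ref{local}, we prove the localization lemma, and in \S\ref{cone} we deduce Theorem A. In \S\ref{special}, we specialize to $\uZ$ and $\uA$.
\end{mysubsection}

\section{Euler classes and orientation classes}\label{classes}

We begin with the formal properties that we use. A $G$-Mackey functor $\uF$ is a module over $\uA$, and for $L\le K$ it satisfies
\begin{equation}\label{mackey}
\tr_L^K\res_L^K(z)=[K/L]\,z,\qquad \res_L^K\tr_L^K(z)=\sum_{\gamma\in K/L}\gamma z .
\end{equation}
In particular each $F(K)$ is an $A(G)$-module, and the structure maps are $A(G)$-linear. This applies to $K\mapsto h_j^K(V)$. On these groups restriction preserves products, and we have the Frobenius relation $\tr(y\res z)=\tr(y)z$. Classes in $h_{2j}(V)$ with $V$ complex are central, because the unitary $G$-automorphisms of a complex representation form a connected group.

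Let $V$ be complex and $D\le\ker V$. The complex orientation of $V$ is preserved by $G$, so
\begin{equation}\label{triv}
h_*^D(V)=\widetilde H_*(S^V;\Z)\otimes M(D) \text{ is a copy of $M(D)$ in degree $|V|$, fixed by $G$.}
\end{equation}

\begin{lemma}\label{top}
For $V$ complex and $D=\ker V$, the restriction $h_{|V|}(V)\to h^D_{|V|}(V)=M(D)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $B_*$ be the reduced cellular chain complex of a $G$-CW structure on $S^V$. The points with stabilizer larger than $D$ lie in subspheres of codimension at least $2$. Hence $G/D$ permutes the cells of dimension $j\ge |V|-1$ freely. In these degrees the Bredon chains for $G$ are the coinvariants $(B_j\otimes M(D))_G$, and restriction to $D$ is the norm map, an isomorphism onto $(B_j\otimes M(D))^G$. Taking cycles in the top degree gives $h_{|V|}(V)\cong h^D_{|V|}(V)^G=M(D)$.
\end{proof}

\begin{defn}
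The \emph{Euler class} $a_V\in h_0(V)$ is given by the inclusion $S^0\to S^V$. For $V$ complex and $x\in M(\ker V)$, the \emph{orientation class} $xu_V\in h_{|V|}(V)$ is the class which restricts to $x$. We write $u_V=1u_V$, $a_d=a_{\lambda^d}$ and $xu_d=xu_{\lambda^d}$.
\end{defn}

We have $a_Va_W=a_{V+W}$. Restricting to $D=\ker(V+W)$, we also get
\begin{equation}\label{prod}
(xu_V)(yu_W)=\big(\res_D(x)\res_D(y)\big)u_{V+W}.
\end{equation}

\begin{prop}\label{rel}
These classes satisfy the relations of $\RR$, and so define a ring map $\phi:\RR\to\pi^G_{\sdiv}(H\uM)$.
\end{prop}
\begin{proof}
The Euler class of a non-zero representation restricts to zero on its kernel. The Frobenius relation then gives (a) and its analogue for $a_\sigma$. Also $a_\sigma^2=a_{2\sigma}=a_{n/2}$, and (u) follows from \eqref{prod}.

For (au), give $S^{\lambda^d}$ the cell structure whose cells, apart from the base point, are the origin $v$ and the translates of a ray $r$ and a sector $f$. We orient them so that $\partial r=v$ and $\partial f=gr-r$, with $f$ carrying the complex orientation. Let $v',r',f'$ be the corresponding cells of $S^{\lambda^s}$. In $S^{\lambda^d+\lambda^s}$ we have
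\[
\partial(f\times r'-gr\times f')=f\times v'-v\times f'+(g-1)(r\times r').
\]
The group $D=C_d\cap C_s$ acts trivially on this sphere. Tensor the equation with $y\in M(D)$, and transfer it to the Bredon chains for $G$. The last term becomes zero, since $gy=y$. The term $f\times v'$ becomes the same cell with coefficient $\tr_D^{C_d}(y)$. This represents $(\tr_D^{C_d}(y)u_d)a_s$, because the translates of $f$ add up to the fundamental cycle. In the same way $v\times f'$ gives $(\tr_D^{C_s}(y)u_s)a_d$.
\end{proof}

Finally we record the Gysin sequence of a complex character $\xi$ with kernel $K$. The unit circle $S(\xi)$ fits into cofibre sequences
\[
G/K_+\xrightarrow{\gamma-1}G/K_+\to S(\xi)_+,\qquad S(\xi)_+\to S^0\to S^\xi,
\]
for a generator $\gamma$ of $G/K$. Writing $E_j=\widetilde H_j^G(S(\xi)_+\wedge S^W;\uM)$, we obtain exact sequences of $A(G)$-modules
\begin{equation}\label{circle}
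h_j^K(W)\xrightarrow{\gamma-1}h_j^K(W)\xrightarrow{\ \iota\ }E_j\to h_{j-1}^K(W),
\end{equation}
\begin{equation}\label{gysin}
h_{j+1}(W)\to h_{j+1}(W+\xi)\to E_j\xrightarrow{\ \kappa\ }h_j(W)\xrightarrow{a_\xi}h_j(W+\xi)\to E_{j-1},
\end{equation}
in which $\kappa\iota=\tr_K^G$.

\section{Localization over the Burnside ring}\label{local}

The following lemma supplies the substitute for a smallest kernel.

\begin{lemma}\label{key}
Let $\mm$ be a maximal ideal of $A(G)$, and let $\mathcal S$ be a non-empty set of subgroups of $G$ with intersection $D$. Then some $K\in\mathcal S$ has the following property. If $D\le L\le K$, and $\uF$ is a Mackey functor such that $K$ acts trivially on $F(L)$, then
\[
\res_L^K:F(K)_\mm\to F(L)_\mm\quad\text{and}\quad \tr_L^K:F(L)_\mm\to F(K)_\mm
\]
are isomorphisms.
\end{lemma}
\begin{proof}
By \eqref{mackey}, it suffices to choose $K$ so that $[K/L]$ and $[K:L]$ are units of $A(K)_\mm$ for all such $L$. The field $A(G)/\mm$ is finitely generated as an abelian group, so it has characteristic $p>0$. Let $P$ be the Sylow $p$-subgroup of $G$, and for $H\le G$ put
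\[
\varepsilon_H=\frac{[G/HP]}{[G:HP]}\in A(G)_\mm .
\]
Every point of $G/HP\times G/H'P$ has stabilizer $HP\cap H'P=(H\cap H')P$, so $\varepsilon_H\varepsilon_{H'}=\varepsilon_{H\cap H'}$. Thus $\varepsilon_H$ is an idempotent in a local ring, and equals $0$ or $1$.

Suppose that $\varepsilon_K=0$ for some $K\in\mathcal S$. As $\res^G_K\varepsilon_K=1$, the ring $A(K)_\mm$ is zero, and this $K$ will do.

Otherwise $\varepsilon_D=\prod_{H\in\mathcal S}\varepsilon_H=1$, and so $\varepsilon_L=\varepsilon_L\varepsilon_D=\varepsilon_D=1$ for all $L\ge D$. The subgroups of $P$ form a chain, so we may choose $K\in\mathcal S$ with $K\cap P\le D$. For $D\le L\le K$, the index $[K:L]$ is then prime to $p$, and $K\cap LP=L$. Hence the $K$-set $G/LP$ is a union of copies of $K/L$, and
\[
1=\res^G_K\varepsilon_L=[K/L]/[K:L].\qedhere
\]
\end{proof}

\begin{cor}\label{span}
For $H,H'\le G$, the group $M(H\cap H')$ is spanned by the products $\res(x)\res(x')$ with $x\in M(H)$ and $x'\in M(H')$.
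\end{cor}
\begin{proof}
The span is an $A(G)$-submodule. At each $\mm$, one of the two restriction maps is onto by Lemma \ref{key}.
\end{proof}

\section{The positive cone of $\pi^G_\bigstar(H\uM)$}\label{cone}

\begin{mysubsection}{The complex case}
Let $V$ be a non-empty sum of complex characters, and let $\mm$ be a maximal ideal of $A(G)$. Applied to the kernels of these characters, Lemma \ref{key} selects a summand $\xi$ with kernel $K$. We write
\begin{equation}\label{choice}
V=W+\xi,\qquad w=|W|,\qquad D=\ker V .
\end{equation}
\end{mysubsection}

\begin{prop}\label{step}
The following hold after localizing at $\mm$.
\begin{enumerate}
\item The map $M(K)\to h_{w+2}(V)$, $x\mapsto (xu_\xi)u_W$, is an isomorphism.
\item $h_{w+1}(V)=0$.
\item For $j\le w$, the map $a_\xi:h_j(W)\to h_j(V)$ is onto. Its kernel is zero if $j<w$, and is $\tr_K^G(M(K))\,u_W$ if $j=w$.
\end{enumerate}
\end{prop}
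\begin{proof}
Lemma \ref{key} gives $M(K)\cong M(D)$, so (1) follows from Lemma \ref{top} and \eqref{prod}.

By \eqref{triv}, Lemma \ref{key} also gives $h_*^K(W)\cong h_*^D(W)$. Therefore $h_*^K(W)$ is concentrated in degree $w$, is fixed by $G$, and is free over $M(K)$ on $\res^G_Ku_W$. On this torsion free group $\res^G_K\tr_K^G=[G:K]$, so $\tr_K^G$ is injective. Its image is $\tr_K^G(M(K))u_W$ by the Frobenius relation.

Now \eqref{circle} shows that $E_j=0$ for $j<w$, and that $\iota$ is onto for $j=w$. Hence $\kappa:E_w\to h_w(W)$ is injective, with the same image as the transfer. As $h_{w+1}(W)=0$, the sequence \eqref{gysin} gives (2) and (3).
\end{proof}

\begin{cor}\label{gen}
Let $V$ be a sum of complex characters. Then $h_j(V)=0$ for odd $j$, and $h_*(V)$ is spanned by the classes $(xu_U)a_{V-U}$, where $U$ is a sum of some of these characters and $x\in M(\ker U)$.
\end{cor}
\begin{proof}
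Both statements are clear for $V=0$. In general they may be checked at each $\mm$, where they follow from Proposition \ref{step} by induction on $|V|$.
\end{proof}

\begin{theorem}\label{even}
The map $\phi:\RR^e\to\pi^G_{\bigstar^e}(H\uM)$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $\RR_j(V)$ be the part of $\RR^e$ in grading $j-V$. We show that $\phi:\RR_j(V)\to h_j(V)$ is bijective by induction on $|V|$. For $V=0$, both sides are $M(G)$ in degree $0$. For $V\neq 0$, it suffices to argue after localizing at an arbitrary $\mm$. Choose $\xi=\lambda^d$ as in \eqref{choice}, so that $K=C_d$. Both sides vanish if $j=w+1$ or $j>w+2$, which leaves two cases.

Let $j=w+2$. A monomial in $\RR_j(V)$ is a product of orientation classes, one of which is of the form $xu_d$. Given another factor $yu_s$, Lemma \ref{key} provides $y'\in M(K)$ with the same restriction to $K\cap C_s$ as $y$. By (u),
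\[
(xu_d)(yu_s)=(xy'u_d)u_s.
\]
Repeating this, we see that $x\mapsto (xu_d)u_W$ maps $M(K)$ onto $\RR_j(V)$, where $u_W$ stands for the product of the $u_s$ over the summands of $W$. Its composite with $\phi$ is bijective by Proposition \ref{step}(1), so $\phi$ is bijective.

Let $j\le w$. A monomial in $\RR_j(V)$ now contains an Euler class. If it does not contain $a_d$, it has a factor $(xu_d)a_s$. By Lemma \ref{key} we may write $x=\tr^K_{K\cap C_s}(y)$, and then (au) turns this factor into a multiple of $a_d$. Thus
\[
\RR_j(V)=a_d\,\RR_j(W).
\]
By induction $\RR_j(W)\cong h_j(W)$, so $\phi$ is onto by Proposition \ref{step}(3). If $\phi(a_dz)=0$, the same statement shows that $z$ is zero or of the form $\tr_K^G(x)u_W$. Hence $a_dz=0$ by (a).
\end{proof}

\begin{exam}
For $\uM=\uZ$, we are localizing at a prime of $\Z$ and removing a $\lambda^d$ for which $d$ has the least valuation. Take $n=p^2q^2$ and $V=\lambda^p+\lambda^q+\lambda^{p^2}$. At $p$ we remove $\lambda^q$ and then $\lambda^p$, and find $h_2(V)_{(p)}=\Z/p\{a_qa_pu_{p^2}\}$. At $q$ we remove $\lambda^p$ and then $\lambda^{p^2}$, and find $h_2(V)_{(q)}=\Z/q^2\{a_pa_{p^2}u_q\}$. The other primes give zero, so $h_2(V)\cong\Z/pq^2$, as in \cite[\S 7]{BD}.
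\end{exam}

\begin{mysubsection}{The sign representation}
It remains to adjoin $a_\sigma$ when $n$ is even. Put $N=C_{n/2}$, and let $I$ be the ideal $\tr_N^GM(N)$ of $M(G)$.
\end{mysubsection}

\begin{theorem}\label{sign}
For even $n$, the map $\phi:\RR\to\pi^G_{\sdiv}(H\uM)$ is an isomorphism.
\end{theorem}
\begin{proof}
Since $Ia_{n/2}=0$ in $\RR^e$, we have $\RR=\RR^e\oplus(\RR^e/I\RR^e)a_\sigma$. By Theorem \ref{even}, we must show that $a_\sigma$ induces $h_j(V)/Ih_j(V)\cong h_j(V+\sigma)$ for complex $V$. The cofibre sequence $G/N_+\to S^0\to S^\sigma$ gives the exact sequence
\[
h_j^N(V)\xrightarrow{\tr}h_j(V)\xrightarrow{a_\sigma}h_j(V+\sigma)\to h_{j-1}^N(V)\xrightarrow{\tr}h_{j-1}(V).
\]
So it suffices to show that the transfer is injective with image $Ih_*(V)$.

By Corollary \ref{gen} for the group $N$, the classes $(xu_U)a_{V-U}$ with $x\in M(N\cap\ker U)$ span $h_*^N(V)$. Applying Corollary \ref{span} to $x$, we see that $h_*^N(V)$ is generated over $M(N)$ by classes restricted from $G$. Hence the image of the transfer is $Ih_*(V)$, and $G$ acts trivially on $h_*^N(V)$.

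For injectivity we may assume that $j$ is even, as otherwise $h^N_j(V)=0$. Take $W=V$ and $\xi=\lambda^{n/2}$ in \eqref{circle} and \eqref{gysin}. Then $\iota$ is injective because $\gamma-1=0$, and $\kappa$ is injective because $h_{j+1}(V+\xi)=0$ by Corollary \ref{gen}. So $\tr_N^G=\kappa\iota$ is injective.
\end{proof}

This completes the proof of Theorem A.

\section{Computations for $\uZ$ and the Burnside ring}\label{special}

We now write Theorem A in the forms given in \cite{BD}.

\begin{mysubsection}{Constant coefficients}
For $\uM=\uZ$, the relations (u) say only that $xu_d$ is $x$ times $u_d$, and a transfer is multiplication by the index. Hence
\[
\pi^G_{\bigstar^e}(H\uZ)\cong\Z[a_d,u_d]\Big/\Big(\frac nd\,a_d,\ \frac{d}{\gcd(d,s)}u_da_s-\frac{s}{\gcd(d,s)}u_sa_d\Big).
\]
For even $n$ one adjoins $a_\sigma$, with $2a_\sigma=0$ and $a_\sigma^2=a_{n/2}$.
\end{mysubsection}

\begin{mysubsection}{The prime power case}
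Let $\uM=\uA$ and let $n$ be a prime power. Of any two divisors one divides the other, say $d\mid s$. The quadratic part of (u) and the relations (au) become
\[
(xu_d)(yu_s)=\big(x\res^{C_s}_{C_d}(y)u_d\big)u_s,\qquad (xu_d)a_s=\big(\tr_{C_d}^{C_s}(x)u_s\big)a_d .
\]
By linearity we may take $x$ and $y$ to be orbits. These are the product formula and the gold relation of \cite[\S 4]{BD}.
\end{mysubsection}

\begin{rmk}
The gold relation is displayed in \cite{BD} with $x=1$, but it has to be imposed for all $x$. For instance let $n=p^3$, and consider the grading $2-\lambda^p-\lambda^{p^2}$. Send $(xu_p)a_{p^2}$ to the coefficient of $[C_p/C_1]$ in $x$ modulo $p$, and $(yu_{p^2})a_p$ to zero. This respects (a), (u) and the $A(G)$-multiples of the gold relation for $x=1$. It does not respect the gold relation for $x=[C_p/C_1]$.
\end{rmk}

\begin{mysubsection}{The square free case}
Let $n$ be square free, and put $\alpha_m=[G/C_{n/m}]$. Since $A(G)=\bigotimes_{p\mid n}A(C_p)$, restriction identifies $A(C_d)$ with $A(G)/J_d$, where $J_d$ is generated by the $\alpha_p-p$ for primes $p\mid \frac nd$. Thus $xu_d$ is an $A(G)$-multiple of $u_d$. As $J_{\gcd(d,s)}=J_d+J_s$, the relations (u) reduce to $J_du_d=0$. We obtain
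\[
\pi^G_{\bigstar^e}(H\uA)\cong A(G)[a_d,u_d]\big/\big(\alpha_{n/d}\,a_d,\ J_du_d,\ \alpha_{d/\gcd(d,s)}u_da_s-\alpha_{s/\gcd(d,s)}u_sa_d\big).
\]
For even $n$ one adjoins $a_\sigma$, with $\alpha_2a_\sigma=0$ and $a_\sigma^2=a_{n/2}$.

The statement in \cite[\S 6]{BD} also covers the Green functors $\uM_m=\uA_m\boxtimes\uZ_{n/m}=\uA/J_m\uA$ for $m\mid n$. These satisfy \eqref{hyp}, since $M_m(C_d)=A(C_{\gcd(d,m)})$. Theorem A gives the presentation above modulo $J_m$, that is,
\[
\pi^G_{\sdiv}(H\uM_m)\cong\pi^G_{\sdiv}(H\uA)\otimes_{A(G)}A(C_m).
\]
For a prime $p\mid m$, the surjection $\uM_m\to\uM_{m/p}$ therefore induces the quotient by $p-\alpha_p$. By the long exact sequence, the positive cone of its kernel is the ideal $(p-\alpha_p)\,\pi^G_{\sdiv}(H\uM_m)$.
\end{mysubsection}

\begin{mysubsection}{Geometric fixed points}
Let $n$ be arbitrary, with prime divisors $p_1,\dots,p_k$. Put $d_i=n/p_i$ and $H_i=C_{d_i}$. Let $I_i\subset A(H_i)$ be the ideal generated by the transfers from the subgroups $H_i\cap H_l$ for $l\ne i$.
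\end{mysubsection}

\begin{cor}[{\cite[Theorem A]{BD}}]
With $b_i=u_{d_i}/a_{d_i}$ in degree $2$, we have
\[
\pi_*\Phi^G(H\uA)\cong\Z\oplus\bigoplus_{i=1}^k\bigoplus_{t>0}\frac{A(H_i)}{(p_i,I_i)}\{b_i^t\}.
\]
\end{cor}
\begin{proof}
The representation $V=\sum_i\lambda^{d_i}$ has non-zero fixed vectors for exactly the proper subgroups of $G$. So $\pi_*\Phi^G(H\uA)=\operatorname{colim}_m h_*(mV)$, taken along $a_V$. By Theorem \ref{even}, this is the $A(G)$-algebra on the classes $xb_i$, $x\in A(H_i)$, with the relations (a), (u) and (au) for the divisors $d_i$, in which each $a_{d_i}$ is replaced by $1$.

The relations (a) kill the ideal $T\subset A(G)$ of transfers from proper subgroups, which leaves $\Z$ in degree $0$. The restriction of $T$ generates the ideal $(p_i,I_i)$ of $A(H_i)$. This follows from $\res^G_{H_i}\tr^G_{H_i}=p_i$, Corollary \ref{span}, and the double coset formula
\[
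x\cdot\res^G_{H_i}\tr^G_{H_l}(y)=\tr^{H_i}_{H_i\cap H_l}\big(\res(x)\res(y)\big)\qquad(l\ne i).
\]
Hence both sides of (au) already vanish for $l\neq i$. So does $(xb_i)(yb_l)$, being killed by both $p_i$ and $p_l$. The only quadratic relations left are $(xb_i)(yb_i)=(xyb_i)b_i$, and the formula follows.
\end{proof}

\end{document}
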